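\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Sharp comparison of Hardy weights of different orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Hardy weight for $(-\Delta)^t$ in $\R^d$, $1\le t<d/2$, generates a Hardy weight for $(-\Delta)^s$, $0<s\le1$, with a constant larger than the one given by operator monotonicity, and we find the best constant. No symmetry or regularity of the weight is assumed. The sharp Sobolev inequalities of orders $s\le1$ are the limiting case $t\to d/2$.
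\end{abstract}

\maketitle

\section{Introduction}

\noindent
For $d\ge3$ Hardy's inequality
$$
\int_{\R^d}|\nabla u|^2\,dx\ge\frac{(d-2)^2}{4}\int_{\R^d}\frac{|u|^2}{|x|^2}\,dx,\qquad u\in C_0^\infty(\R^d),
$$
gives the simplest example of a Hardy weight, that is, of a function $V\ge0$ with $-\Delta\ge V$. T.~Hoffmann-Ostenhof and A.~Laptev \cite{HL} raised the problem of describing other Hardy weights and found a large class of homogeneous ones. For the fractional Laplacian they needed a separate argument and obtained a smaller class. This suggests a general question: what does a Hardy inequality of one order say about the other orders?

\medskip
\noindent
By the L\"owner--Heinz theorem, $(-\Delta)^t\ge V$ implies $(-\Delta)^s\ge V^{s/t}$ for $s<t$. For general operators nothing better is true. We show that for the Laplacian there is always a gain, and that its exact value is a quotient of Gamma functions.

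\medskip
\noindent
For $0<t<d/2$ we put
$$
\int_{\R^d}|\nabla^tu|^2\,dx=(2\pi)^{-d}\int_{\R^d}|\xi|^{2t}|\hat u(\xi)|^2\,d\xi,
\qquad
\gamma_t=\frac{\Gamma(d/2+t)}{\Gamma(d/2-t)},
$$
and $\omega(x)=2/(1+|x|^2)$. The main result is the following.

\begin{theorem}\label{main}
Let $d\ge3$ and $0<s\le1\le t<d/2$. Let $W\ge0$ be a measurable function such that
\begin{equation}\label{Ht}
\int_{\R^d}|\nabla^tu|^2\,dx\ge\gamma_t\int_{\R^d}W^t|u|^2\,dx,\qquad u\in C_0^\infty(\R^d).
\end{equation}
Then
\begin{equation}\label{Hs}
\int_{\R^d}|\nabla^su|^2\,dx\ge\gamma_s\int_{\R^d}W^s|u|^2\,dx,\qquad u\in C_0^\infty(\R^d).
\end{equation}
\end{theorem}

\begin{remark}
The constant in \eqref{Hs} is sharp for all $d$, $s$ and $t$. Indeed, $W=\omega^2$ satisfies \eqref{Ht}, and for this weight $u=\omega^{d/2-s}$ turns \eqref{Hs} into an equality.
\end{remark}

\begin{remark}
Since $\log\gamma_t$ is strictly concave and vanishes at $t=0$, the gain $\gamma_s/\gamma_t^{s/t}$ over the L\"owner--Heinz theorem exceeds $1$ whenever $s<t$. It tends to infinity as $t\to d/2$. For example, in $\R^3$
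$$
-\Delta\ge V\ge0\quad\Longrightarrow\quad\sqrt{-\Delta}\ge\frac2{\sqrt3}\,\sqrt V .
$$
\end{remark}

\medskip
\noindent
Let $\mu_t(W)$ be the supremum of those $\mu\ge0$ for which $\mu W$ satisfies \eqref{Ht}. We call $W$ \emph{regular} if $W\,dx^2$ extends to a smooth Riemannian metric on the sphere $\Sp^d=\R^d\cup\{\infty\}$. In this case $\gamma_t\,\mu_t(W)^t$ is the lowest eigenvalue of the conformal Laplacian of order $2t$ of this metric. For regular weights we also find all cases of equality.

\begin{theorem}\label{Main2}
Let $d\ge3$, $0<s<1<t<d/2$, and let $W$ be regular. Then
\begin{equation}\label{chain}
\mu_s(W)\ge\mu_1(W)\ge\mu_t(W).
\end{equation}
Each of the two inequalities is an equality if and only if
\begin{equation}\label{bubble}
W(x)=c\,(\delta^2+|x-x_0|^2)^{-2}\quad\text{for some } c,\delta>0,\ x_0\in\R^d.
\end{equation}
\end{theorem}

\begin{remark}
As $t\to d/2$, condition \eqref{Ht} turns into $\int W^{d/2}\,dx\le|\Sp^d|$, and Theorem \ref{main} turns into the sharp Sobolev inequality of Aubin, Talenti and Lieb \cite{A,T,L}. Thus \eqref{chain} refines that inequality for each individual weight, including weights with $\int W^{d/2}\,dx=\infty$. The proof uses neither the sharp Sobolev inequality nor rearrangements. This limit and the limit $s\to0$ are treated in Section 4.
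\end{remark}

\medskip
\noindent
In the last section we return to homogeneous weights.

\begin{theorem}\label{hom}
Let $d\ge3$, $0<s\le1$ and $0\le\Phi\in L^p(\Sp^{d-1})$, $\Phi\not\equiv0$, where
$$
p\ge\frac1s\left(\frac{(d-2)^2}{2(d-1)}+1\right).
$$
Then
$$
\int_{\R^d}|\nabla^su|^2\,dx\ge\tau\int_{\R^d}\frac{\Phi(x/|x|)}{|x|^{2s}}\,|u|^2\,dx,\qquad u\in C_0^\infty(\R^d),
$$
where
$$
\tau=\gamma_s\Big(\frac{d-2}{d}\Big)^s\,|\Sp^{d-1}|^{1/p}\,\|\Phi\|_{L^p(\Sp^{d-1})}^{-1}.
$$
\end{theorem}

\begin{remark}
The fractional inequality in \cite{HL} has a sharp constant but requires $\Phi\in L^{d/2s}$, which is a strictly smaller class. We do not claim that $\tau$ is sharp for $s<1$. For $d=3$, $s=1/2$, $\Phi\equiv1$ it equals $0.577\ldots$, while operator monotonicity gives $1/2$ and the best constant is $2/\pi=0.636\ldots$, see \cite{H}.
\end{remark}

\noindent
The closest earlier results come from conformal geometry. The inequality $\mu_1\ge\mu_2$ is the case of the sphere in a theorem of O.~Hijazi and S.~Raulot \cite{HR} on the Yamabe and Paneitz operators. Raulot \cite{R} also obtained a sharp lower bound for the first eigenvalue of the conformal half-Laplacian on the boundary of a Poincar\'e--Einstein manifold. We therefore make no claim of priority for the pairs $(s,t)=(1,2)$ and $(1/2,1)$. Yamabe constants of different orders are compared in \cite{CLW,WW,Z}. These constants are infima over all metrics of a given volume, so on the sphere such comparisons say nothing about an individual weight. A sharp comparison of the total $Q$-curvature with the total scalar curvature is proved in \cite{FGWW}.

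\noindent
Our proof uses the extension to hyperbolic space of \cite{CS,CG} and the superharmonic function of J.~M.~Lee \cite{Lee}, which also underlies the works just cited. The new ingredients are a vector field built from Lee's function, which is not a gradient and works on both sides of the order $1$, and a pointwise inequality which lowers the order by one. We expect that $\mu_t(W)$ is non-increasing on the whole interval $(0,d/2)$, but we do not prove this for pairs $s<t<1$ or $1<s<t$.

\section{Auxiliary statements}

\noindent
We first recall the conformal covariance of $(-\Delta)^t$, see \cite{L,B}. Let $\mathcal S:\R^d\to\Sp^d$ be the inverse stereographic projection. Let $K_t$, $0<t<d/2$, be the operator in $L^2(\Sp^d)$ with kernel $\mathrm{const}\,|\vartheta-\vartheta'|^{2t-d}$, normalized by $K_t1=1$. On spherical harmonics of degree $\ell$ it is the multiplication by
\begin{equation}\label{eig}
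\prod_{i=0}^{\ell-1}\frac{d/2-t+i}{d/2+t+i}.
\end{equation}
The map $h\mapsto\omega^{d/2-t}\,h\circ\mathcal S$ is an isomorphism of $H^t(\Sp^d)$ onto the completion $\dot H^t(\R^d)$ of $C_0^\infty(\R^d)$, and
\begin{equation}\label{cov}
(-\Delta)^t\big(\omega^{d/2-t}\,h\circ\mathcal S\big)=\gamma_t\,\omega^{d/2+t}\,(K_t^{-1}h)\circ\mathcal S .
\end{equation}
By Fatou's lemma \eqref{Ht} extends to $\dot H^t(\R^d)$. Hence, if $W=\omega^2\,w\circ\mathcal S$ with a bounded $w\ge0$, then
\begin{equation}\label{BS}
\mu_t(W)^{-t}=\|K_t^{1/2}w^tK_t^{1/2}\|=\|w^{t/2}K_tw^{t/2}\|.
\end{equation}

\medskip
\noindent
We denote by $\cR_\nu$ the set of functions $\omega^\nu\,h\circ\mathcal S$ with $0<h\in C^\infty(\Sp^d)$. Thus $\cR_2$ is the set of regular weights. For $u=\omega^\nu\,h\circ\mathcal S$ with any smooth $h$ we have $|\nabla^iu|\le C_i(1+|x|)^{-2\nu-i}$. The Kelvin transform $u^*(x)=|x|^{-2\nu}u(x/|x|^2)$ amounts to composing $h$ with a reflection of $\Sp^d$. It therefore preserves $\cR_\nu$ and commutes with $(-\Delta)^t$ in \eqref{cov}. The Riesz potential $I_t=\gamma_t(-\Delta)^{-t}$ has the kernel $\mathrm{const}\,|x-x'|^{2t-d}$, maps $\cR_{d/2+t}$ into $\cR_{d/2-t}$, and satisfies $I_t\,\omega^{d/2+t}=\omega^{d/2-t}$.

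\begin{lemma}\label{ground}
Let $0<t<d/2$ and $W\in\cR_2$. The equation $(-\Delta)^tu=\gamma_t(\mu W)^tu$ with $\mu>0$ has a solution $u\in\cR_{d/2-t}$ if and only if $\mu=\mu_t(W)$.
\end{lemma}

\begin{proof}
The operator $w^{t/2}K_tw^{t/2}$ is compact and has a strictly positive kernel. By the Perron--Frobenius theorem its norm is an eigenvalue with a positive eigenfunction, and no other eigenvalue has one. This eigenfunction is smooth, because $K_t$ maps $H^r$ into $H^{r+2t}$ for every $r$. It remains to use \eqref{cov} and \eqref{BS}.
\end{proof}

\noindent
For $P\in\cR_{-1}$ we define
$$
J[P]=\frac2d\,\frac{\Delta P}{P}-\frac{|\nabla P|^2}{P^2}.
$$
Since $\gamma_1=d(d-2)/4$, a direct computation gives
\begin{equation}\label{J}
-\Delta v=\gamma_1\,J[P]\,v,\qquad v=P^{-(d-2)/2}.
\end{equation}
In particular, $J[P^*]=J[P]^*$ and $J[1/\omega]=\omega^2$. By the ground state substitution, \eqref{J} implies $-\Delta\ge\gamma_1J[P]$.

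\medskip
\noindent
Let $\mathbb H=\{(x,y):x\in\R^d,\ y>0\}$ carry the hyperbolic metric $g=y^{-2}(dx^2+dy^2)$. For $\nu>d/2$ and $u\in\cR_{d-\nu}$ we put
\begin{equation}\label{Poisson}
E_\nu u(x,y)=C_\nu\int_{\R^d}\Big(\frac{y}{y^2+|x-x'|^2}\Big)^{\nu}u(x')\,dx'
=y^{d-\nu}\int_{\R^d}k_\nu(q)\,u(x+yq)\,dq,
\end{equation}
where $k_\nu(q)=C_\nu(1+|q|^2)^{-\nu}$ has integral $1$. Then
\begin{equation}\label{Eprop}
-\Delta_gE_\nu u=\nu(d-\nu)\,E_\nu u,\qquad E_\nu(u^*)=(E_\nu u)\circ\iota,
\end{equation}
where $\iota$ is the inversion in the unit sphere of $\R^{d+1}$, an isometry of $\mathbb H$. The next lemma is a version of the gradient estimate from \cite{Lee}.

\begin{lemma}\label{lee}
Let $d\ge3$, $P\in\cR_{-1}$ and $J=J[P]\in\cR_2$. Put
$$
V=E_{d+1}P,\qquad j=V^2-|dV|_g^2,\qquad z=j/V^2 .
$$
Then $0<z\le1$ and
\begin{equation}\label{super}
-\Delta_gj=2\,|\nabla_g^2V-Vg|_g^2\ge0 .
\end{equation}
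Moreover, as $y\to0$, locally uniformly in $x$,
\begin{equation}\label{Vexp}
z=y^2J+O(y^4),\qquad -\frac{y\,\partial_yV}{V}=1-\frac{y^2}{d}\,\frac{\Delta P}{P}+O(y^4),\qquad \frac{y\,\partial_yj}{j}=O(y^2).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta_gV=(d+1)V$ and $\mathrm{Ric}=-d\,g$. Hence
$$
\Delta_gV^2=2(d+1)V^2+2|dV|_g^2,\qquad \Delta_g|dV|_g^2=2|\nabla_g^2V|_g^2+2|dV|_g^2
$$
by Bochner's formula, and \eqref{super} follows.

The function $k_{d+1}$ has finite moments up to the order $4$, and $\int q_iq_l\,k_{d+1}\,dq=\delta_{il}/d$. By \eqref{Poisson}, $Z=yV$ extends to a $C^4$ function on $\R^{d+1}$ which is even in $y$, with $Z=P$ and $Z_{yy}=\Delta P/d$ at $y=0$. Therefore
$$
j=2Z\,Z_y/y-Z_y^2-|\nabla_xZ|^2
$$
is an even $C^2$ function, equal to $P^2J>0$ at $y=0$. This proves \eqref{Vexp}. Applying the same argument to $P^*$ and using \eqref{Eprop}, we see that $j$ also has a positive limit at infinity. By \eqref{super} and the minimum principle, $j>0$ in $\mathbb H$.
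\end{proof}

\medskip
\noindent
In the next two statements $0<\sigma<\min\{2,d/2\}$, $\sigma\ne1$, and
$$
a=\frac d2-\sigma,\qquad\lambda=a(d-a),\qquad\rho=\min\{\sigma,1\},\qquad c_\sigma=2^{1-2\sigma}\,\frac{\Gamma(1-\sigma)}{\Gamma(\sigma)} .
$$
Note that $2\rho>\sigma$ and that $c_\sigma$ has the sign of $1-\sigma$. We write $D=z\,d/dz$.

\begin{lemma}\label{ode}
There are smooth positive functions $\alpha$ and $\beta$ on $(0,1]$ such that
\begin{gather}
(d+z)\,\alpha-(1-z)(2D\alpha+\alpha^2)=\lambda,\label{o1}\\
D\alpha+2D\beta+2\alpha\beta=0,\label{o2}\\
k:=\beta-D\beta-\beta^2>0.\label{o3}
\end{gather}
As $z\to0$ we have $\beta=O(z^\rho)$ and
\begin{equation}\label{aexp}
\alpha=a+\alpha_1z-c_\sigma\gamma_\sigma z^\sigma+O(z^{2\rho}),\qquad\alpha_1=\frac{a(a+1)}{2(1-\sigma)} .
\end{equation}
\end{lemma}

\begin{proof}
Let
$$
G(z)=z^{a/2}\,{}_2F_1\Big(\frac a2,\frac{a+1}2;\frac{d+1}2;1-z\Big),\qquad\alpha=2\,\frac{DG}{G}.
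$$
The function $G$ is positive on $(0,1]$ and analytic at $z=1$, and the hypergeometric equation is equivalent to \eqref{o1}. The connection formula between the points $0$ and $1$ and the duplication formula for $\Gamma$ (see \cite[\S\S15.10, 5.5]{DLMF}) give
$$
G(z)=\mathrm{const}\;z^{a/2}\Big(1+\frac{\alpha_1}2\,z-\frac{c_\sigma\gamma_\sigma}{2\sigma}\,z^\sigma+O(z^{1+\rho})\Big).
$$
The bracket is of the form $F_1(z)+z^\sigma F_2(z)$ with $F_1,F_2$ analytic at $0$, so this expansion may be differentiated. We obtain \eqref{aexp} and the corresponding expansion of $D\alpha$.

By \eqref{o1}, $\alpha(1)=\lambda/(d+1)>0$, and $\alpha'<0$ at any zero of $\alpha$. Thus $\alpha$ has no largest zero, that is, $\alpha>0$.

\medskip
We claim that $h=1/\alpha$ satisfies $h'>0$ and $h''<0$ on $(0,1]$. Rewriting \eqref{o1} and differentiating twice, we find
\begin{align*}
2z(1-z)\,h'&=\lambda h^2-(d+z)h+1-z,\\
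2z(1-z)\,h''&=(2\lambda h-d-2+3z)\,h'-h-1,\\
2z(1-z)\,h'''&=(2\lambda h-d-4+7z)\,h''+2\lambda h'^2+2h'.
\end{align*}
Since $\lambda h(1)=d+1$, the second equation gives $h'(1)>0$. At the largest zero of $h'$ we would have $h''\ge0$, which contradicts the same equation. Hence $h'>0$. The third equation now gives $h''(1)<0$. At the largest zero of $h''$ we would have $h'''\le0$, which contradicts this equation. The claim is proved.

It follows that $m=-D\alpha/2=zh'/(2h^2)$ is positive and
\begin{equation}\label{Dm}
\frac{Dm}{m}=1+\frac{zh''}{h'}-\frac{2zh'}{h}<1-\frac{4m}{\alpha}.
\end{equation}
We define
$$
\beta(z)=\int_0^1\frac{G(zr)^2}{G(z)^2}\,m(zr)\,\frac{dr}{r}>0 .
$$
Then $D\beta=m-\alpha\beta$. This is \eqref{o2}, and it shows that
$$
k=(1+\alpha-\beta)\,\beta-m .
$$
As $z\to0$ we have $G(zr)^2/G(z)^2=r^a(1+O(z^\rho))$ uniformly in $r$. Therefore, up to terms $O(z^{2\rho})$,
$$
m=-\frac{\alpha_1}{2}\,z+\frac{\sigma c_\sigma\gamma_\sigma}{2}\,z^\sigma,\qquad
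\beta=-\frac{\alpha_1}{2(a+1)}\,z+\frac{\sigma c_\sigma\gamma_\sigma}{d}\,z^\sigma,\qquad
k=\frac{\sigma(1-\sigma)c_\sigma\gamma_\sigma}{d}\,z^\sigma .
$$
Hence $\beta=O(z^\rho)$ and $k>0$ near $z=0$.

Suppose that $z_0\in(0,1]$ is the first zero of $k$, so that $Dk(z_0)\le0$. On $(0,z_0]$ we have $D(1-\beta)\ge-\beta(1-\beta)$, and thus $\beta<1$ there. At $z_0$ we have $D\beta=\beta(1-\beta)$ and $m=(1+\alpha-\beta)\beta>\alpha\beta$. By \eqref{Dm}, $Dm<m(1-4\beta)$ at this point. Consequently, at $z_0$,
\begin{align*}
Dk&=-2m\beta+(1+\alpha-2\beta)\,\beta(1-\beta)-Dm\\
&=m(1-3\beta)-\beta^2(1-\beta)-Dm\;>\;m\beta-\beta^2(1-\beta)=\alpha\beta^2>0 .
\end{align*}
This contradiction proves \eqref{o3}.
\end{proof}

\begin{corollary}\label{key}
Let $d\ge3$, $P\in\cR_{-1}$ and $J=J[P]\in\cR_2$. If $\sigma<1$, then
\begin{equation}\label{low}
\int_{\R^d}u\,(-\Delta)^\sigma u\,dx\ge\gamma_\sigma\int_{\R^d}J^\sigma u^2\,dx\qquad\text{for all } u\in\cR_a .
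\end{equation}
If $\sigma>1$, then
\begin{equation}\label{up}
\int_{\R^d}u\,(-\Delta)^\sigma u\,dx\le\gamma_\sigma\int_{\R^d}J^\sigma u^2\,dx\qquad\text{for } u=P^{-a}.
\end{equation}
In both cases equality implies that $J$ is of the form \eqref{bubble}.
\end{corollary}

\begin{proof}
With the notation of Lemmas \ref{lee} and \ref{ode}, we introduce the $1$-forms
$$
\theta=-d\log V,\qquad\zeta=d\log j,\qquad A=\alpha(z)\,\theta+\beta(z)\,\zeta .
$$
Computing in the metric $g$, we have
$$
|\theta|^2=1-z,\qquad\dv\theta=-(d+z),\qquad\dv\zeta=\frac{\Delta_gj}{j}-|\zeta|^2,\qquad d\log z=2\theta+\zeta .
$$
Therefore
\begin{multline*}
-\dv A-|A|^2=(d+z)\alpha-(1-z)(2D\alpha+\alpha^2)\\
-(D\alpha+2D\beta+2\alpha\beta)\,\langle\theta,\zeta\rangle+(\beta-D\beta-\beta^2)\,|\zeta|^2-\beta\,\frac{\Delta_gj}{j}.
\end{multline*}
By \eqref{o1}--\eqref{o3} the right hand side equals $\lambda+k|\zeta|^2-\beta\,\Delta_gj/j$. Let $U=E_{d-a}u$, so that $U>0$ and $-\Delta_gU=\lambda U$. Then the form $X=U\,dU-U^2A$ satisfies
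\begin{equation}\label{divX}
\dv X=|dU-UA|^2+U^2\Big(k|\zeta|^2-\beta\,\frac{\Delta_gj}{j}\Big)\ge0 .
\end{equation}

\medskip
Next we compute the flux of $X$ through the boundary. The Fourier transform of $k_{d-a}$ is $M(|\xi|)$, where $M(r)=2^{1-\sigma}r^\sigma\mathsf K_\sigma(r)/\Gamma(\sigma)$ and $\mathsf K_\sigma$ is the Macdonald function. For all $r>0$
$$
M(r)=1+\frac{r^2}{4(1-\sigma)}-\frac{c_\sigma}{2\sigma}\,r^{2\sigma}+O(r^{2+2\rho}),
$$
and this expansion may be differentiated once. All derivatives of $(-\Delta)^\sigma u$ are integrable by \eqref{cov}, and $2\sigma<d$. Hence $(1+|\xi|)^N\hat u\in L^1$ for every $N$. Since $y^{-a}U=M(y\sqrt{-\Delta})\,u$, we obtain, locally uniformly in $x$,
\begin{equation}\label{Uexp}
\frac{y\,\partial_yU}{U}=a+\frac{y^2}{2(\sigma-1)}\,\frac{\Delta u}{u}-c_\sigma y^{2\sigma}\,\frac{(-\Delta)^\sigma u}{u}+O(y^{4\rho}).
\end{equation}
On the other hand, \eqref{Vexp} and \eqref{aexp} give
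\begin{equation}\label{Aexp}
y\,A(\partial_y)=a+y^2\Big(\alpha_1J-\frac ad\,\frac{\Delta P}{P}\Big)-c_\sigma\gamma_\sigma\,y^{2\sigma}J^\sigma+O(y^{4\rho}).
\end{equation}
If $\sigma<1$, the terms containing $y^2$ are $o(y^{2\sigma})$. If $\sigma>1$ and $u=P^{-a}$, these terms coincide, because $a+\sigma=d/2$ implies
$$
\alpha_1J-\frac ad\,\frac{\Delta P}{P}=\frac{a}{2(\sigma-1)}\Big((a+1)\,\frac{|\nabla P|^2}{P^2}-\frac{\Delta P}{P}\Big)=\frac1{2(\sigma-1)}\,\frac{\Delta u}{u}.
$$
In both cases, as $y\to0$,
\begin{equation}\label{flux}
-y^{1-d}X(\partial_y)\to c_\sigma\,e(x),\qquad e=u\,(-\Delta)^\sigma u-\gamma_\sigma J^\sigma u^2,
\end{equation}
locally uniformly in $x$. The left hand side of \eqref{flux} is the density, with respect to $dx$, of the downward flux of $X$ through a horizontal plane.

We apply the divergence theorem in $\{|x|^2+y^2<1,\ y>\varepsilon\}$ to $X$ and to the form $X^*$ constructed from $P^*$ and $u^*$, and add the results. By \eqref{Eprop}, $X^*$ is the pull-back of $X$ under $\iota$. Since $\iota$ fixes the unit hemisphere pointwise and reverses its normal, the two fluxes through the hemisphere cancel. The function $e$ corresponding to $P^*$ and $u^*$ is $|x|^{-2d}e(x/|x|^2)$. Letting $\varepsilon\to0$, we arrive at
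$$
c_\sigma\int_{\R^d}e\,dx=\int_{\mathbb H}\dv X\;d\mathrm{vol}_g\ge0 .
$$
In view of the sign of $c_\sigma$, this proves \eqref{low} and \eqref{up}.

If equality holds, then $\nabla_g^2V=Vg$ by \eqref{divX} and \eqref{super}. A solution of this equation is determined by its value and gradient at one point. It is therefore a linear combination of the $d+2$ solutions $1/y$, $x_i/y$ and $(|x|^2+y^2)/y$. Thus $P=c\,(\delta^2+|x-x_0|^2)$ and $J=4\delta^2(\delta^2+|x-x_0|^2)^{-2}$.
\end{proof}

\medskip
\noindent
The last lemma allows us to lower the order by one. Its proof writes $J$ as a variance, an idea which is used in \cite{LX} to prove positivity of curvatures. It then applies H\"older's inequality as in the classical Carlson--Levin inequality.

\begin{lemma}\label{step}
Let $1<t<d/2$, $n=d/2+t$, $b=d/2-t$ and $\eta=1-1/n$. For $f\in\cR_n$ put $u=I_tf$ and $J=J[u^{-1/b}]$. Then $J>0$ and
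\begin{equation}\label{point}
I_{t-1}(f^\eta)\le u^\eta\,J^{d/2n}\qquad\text{in }\R^d .
\end{equation}
If equality holds at some point, then $f=c\,(\delta^2+|x-x_0|^2)^{-n}$.
\end{lemma}

\begin{proof}
Fix $x$ and introduce the variable $Y=(x'-x)/|x'-x|^2$ and the function $F(Y)=|x'-x|^{2n}f(x')$. Below $C$ denotes various positive constants depending only on $d$ and $t$. Since $dx'=|x'-x|^{2d}\,dY$, we have
$$
u(x)=C\int F\,dY,\qquad I_{t-1}(f^\eta)(x)=C\int F^\eta\,dY .
$$
Let $\langle\cdot\rangle$ denote the average with respect to $F\,dY$. As $2b+2<d$, we may differentiate $u=C\,|x|^{-2b}*f$ twice under the integral sign. At the point $x$ this gives
$$
\frac{\nabla u}{u}=2b\,\langle Y\rangle,\qquad\frac{\Delta u}{u}=-4b(t-1)\,\langle|Y|^2\rangle .
$$
For $P=u^{-1/b}$ it follows that
$$
\frac{\nabla P}{P}=-2\,\langle Y\rangle,\qquad\frac{\Delta P}{P}=4(t-1)\,\langle|Y|^2\rangle+4(b+1)\,|\langle Y\rangle|^2,
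$$
and hence
$$
J(x)=\frac{8(t-1)}{d}\,\big\langle|Y-\langle Y\rangle|^2\big\rangle>0 .
$$
Put $Q(Y)=J(x)/4+|Y-\langle Y\rangle|^2$. Then
$$
\int FQ\,dY=C\,u(x)J(x),\qquad\int Q^{1-n}\,dY=C\,J(x)^{1-t}.
$$
By H\"older's inequality,
$$
\int F^\eta\,dY\le\Big(\int FQ\,dY\Big)^{\eta}\Big(\int Q^{1-n}\,dY\Big)^{1/n}=C\,u(x)^\eta J(x)^{d/2n}.
$$
Equality holds only if $F$ is a multiple of $Q^{-n}$, and then $f$ has the stated form.

We have proved \eqref{point} up to a constant factor. To find it, take $f=\omega^n$ and $x=0$. Then $u=\omega^b$, $J=\omega^2$, $Q=1+|Y|^2$ and $F=2^nQ^{-n}$, so H\"older's inequality is an equality. Both sides of \eqref{point} equal $2^{b+1}$ in this case. Therefore the factor is $1$.
\end{proof}

\section{Proofs of the main results}

\noindent
{\it Proof of Theorem \ref{Main2}}.

\medskip
\noindent
By Lemma \ref{ground} and \eqref{cov}, $\mu_t(\omega^2)=1$ for all $t$. Translations and dilations show that the weights \eqref{bubble} give equalities in \eqref{chain}. We must prove that for all other $W\in\cR_2$ both inequalities are strict.

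\medskip
\noindent
First normalize $W$ by $\mu_1(W)=1$. Lemma \ref{ground} gives $v\in\cR_{d/2-1}$ with $-\Delta v=\gamma_1Wv$. By \eqref{J}, the function $P=v^{-2/(d-2)}\in\cR_{-1}$ satisfies $J[P]=W$.

If $0<s<1$, let $u$ be the solution from Lemma \ref{ground} of order $s$. Then \eqref{low} yields
$$
\gamma_s\,\mu_s(W)^s\int W^su^2\,dx=\int u\,(-\Delta)^su\,dx\ge\gamma_s\int W^su^2\,dx,
$$
that is, $\mu_s(W)\ge1$. If $1<t<2$, we take $u=P^{t-d/2}$ as a trial function. Then \eqref{up} yields
$$
\gamma_t\,\mu_t(W)^t\int W^tu^2\,dx\le\int u\,(-\Delta)^tu\,dx\le\gamma_t\int W^tu^2\,dx,
$$
that is, $\mu_t(W)\le1$. By Corollary \ref{key}, both inequalities are strict unless $W$ is of the form \eqref{bubble}.

\medskip
\noindent
We now know that $\mu_1\ge\mu_t$ on $\cR_2$ for $1\le t<2$. Let $2\le t<d/2$ and assume by induction that $\mu_1\ge\mu_{t-1}$ on $\cR_2$. This time we normalize $W$ by $\mu_t(W)=1$. By Lemma \ref{ground} there is $u\in\cR_{d/2-t}$ such that $u=I_tf$ with $f=W^tu$. In the notation of Lemma \ref{step} put
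$$
W_1=\Big(\frac{f^\eta}{I_{t-1}(f^\eta)}\Big)^{1/(t-1)}\in\cR_2 .
$$
Lemma \ref{ground} gives $\mu_{t-1}(W_1)=1$. Thus $-\Delta\ge\gamma_1W_1$ by the induction hypothesis, while $-\Delta\ge\gamma_1J$ by \eqref{J}. Inequality \eqref{point} reads
$$
W^{t\eta}\le W_1^{t-1}\,J^{d/2n}.
$$
Since $t-1+d/2n=t\eta$, we conclude that
\begin{equation}\label{convex}
W\le W_1^{1-\varkappa}J^{\varkappa}\le(1-\varkappa)\,W_1+\varkappa\,J,\qquad\varkappa=\frac{d}{2nt\eta}\in(0,1).
\end{equation}
Hence $-\Delta\ge\gamma_1W$, that is, $\mu_1(W)\ge1$.

Suppose that $\mu_1(W)=1$, and let $v>0$ be the solution from Lemma \ref{ground} of order $1$. Then
$$
\gamma_1\int Wv^2\,dx=\int|\nabla v|^2\,dx\ge\gamma_1\int\big((1-\varkappa)W_1+\varkappa J\big)\,v^2\,dx .
$$
This forces equality in \eqref{convex}, and so in \eqref{point}. Therefore $f=c\,(\delta^2+|x-x_0|^2)^{-n}$, and $W=(f/I_tf)^{1/t}$ is of the form \eqref{bubble}. The proof is complete.

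\medskip
\noindent
{\it Proof of Theorem \ref{main}}.

\medskip
\noindent
Write $W=\omega^2\,w\circ\mathcal S$ and assume first that $w$ is bounded. Choose uniformly bounded smooth functions $w_i>0$ with $w_i\to w$ almost everywhere. For every $r\in(0,d/2)$ the multiplication operators $w_i^r$ converge strongly to $w^r$, and $K_r^{1/2}$ is compact. Hence $K_r^{1/2}w_i^rK_r^{1/2}$ converges in norm to $K_r^{1/2}w^rK_r^{1/2}$. By \eqref{BS} and Theorem \ref{Main2} we obtain $\mu_s(W)\ge\mu_t(W)\ge1$, which is \eqref{Hs}.

In the general case each weight $\min\{W,N\omega^2\}$ satisfies \eqref{Ht} and therefore \eqref{Hs}. We let $N\to\infty$ and use monotone convergence.

\section{Hardy inequalities with $t\to d/2$ and $s\to0$}

\noindent
Let $W=\omega^2\,w\circ\mathcal S$ with a bounded $w\ge0$. By \eqref{eig}, as $t\to d/2$ the operator $K_t$ converges in norm to the projection onto constants. Thus \eqref{BS} gives
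$$
\lim_{t\to d/2}\mu_t(W)^{-t}=\frac1{|\Sp^d|}\int_{\R^d}W^{d/2}\,dx .
$$
By Theorem \ref{main}, every such weight with $\int W^{d/2}\,dx\le|\Sp^d|$ satisfies \eqref{Hs}. Taking for $W$ the appropriate multiple of $|u|^{4/(d-2s)}$, we recover the sharp Sobolev inequality of \cite{A,T,L},
$$
\int_{\R^d}|\nabla^su|^2\,dx\ge\gamma_s\,|\Sp^d|^{2s/d}\,\|u\|_{2d/(d-2s)}^2,\qquad0<s\le1 .
$$

\medskip
\noindent
In the opposite limit every Hardy weight produces a logarithmic uncertainty principle. We write $\psi=\Gamma'/\Gamma$.

\begin{theorem}\label{log}
Let $d\ge3$ and let $W\ge0$ satisfy \eqref{Ht} for some $t\in[1,d/2)$. Then for all $u\in C_0^\infty(\R^d)$
$$
(2\pi)^{-d}\int_{\R^d}\log|\xi|^2\;|\hat u|^2\,d\xi\ge\int_{\R^d}\big(\log W+2\psi(d/2)\big)\,|u|^2\,dx .
$$
\end{theorem}

\begin{proof}
By \eqref{Hs} with $s=1$ we have $\int W|u|^2\,dx<\infty$, so the right hand side is well defined in $[-\infty,\infty)$. For $0<s<1$, inequality \eqref{Hs} and the bound $r-1\ge\log r$ give
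$$
(2\pi)^{-d}\int\frac{|\xi|^{2s}-1}{s}\,|\hat u|^2\,d\xi\ge\int\Big(\log W+\frac{\log\gamma_s}{s}\Big)\,|u|^2\,dx .
$$
It remains to let $s\to0$.
\end{proof}

\begin{remark}
Operator monotonicity of the logarithm gives only the smaller constant $t^{-1}\log\gamma_t$ in place of $2\psi(d/2)$. With $W=|\Sp^d|^{2/d}(|u|/\|u\|_2)^{4/d}$, which satisfies \eqref{Ht} for $t=1$, Theorem \ref{log} becomes the sharp conformal logarithmic Sobolev inequality of W.~Beckner \cite{B2}.
\end{remark}

\section{Proof of Theorem \ref{hom}}

\noindent
We use \cite[Theorem 1.1]{HL}, which is based on the eigenvalue bound of \cite{DEL}. It states that if $d\ge3$, $r\ge\frac{(d-2)^2}{2(d-1)}+1$ and $0\le\Psi\in L^r(\Sp^{d-1})$, $\Psi\not\equiv0$, then
$$
-\Delta\ge\frac{(d-2)^2}{4}\,|\Sp^{d-1}|^{1/r}\,\|\Psi\|_{L^r(\Sp^{d-1})}^{-1}\,\frac{\Psi(x/|x|)}{|x|^2}.
$$
Take $\Psi=\Phi^{1/s}$ and $r=ps$. Since $\gamma_1=d(d-2)/4$, the weight
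$$
W(x)=\frac{d-2}{d}\,\left(\frac{|\Sp^{d-1}|^{1/p}\,\Phi(x/|x|)}{\|\Phi\|_{L^p(\Sp^{d-1})}}\right)^{1/s}\frac1{|x|^2}
$$
satisfies \eqref{Ht} with $t=1$. For this weight \eqref{Hs} is the statement of Theorem \ref{hom}.

\end{document}
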